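# Two degrees of freedom per defect: the Lyapunov spectrum of dilute Ginzburg–Landau defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Egolf associate one to two dynamical degrees of freedom with each defect of the two-dimensional complex Ginzburg–Landau equation, and suggest the value two at low density. We prove such a law for well-separated defects on the parameter line $c_3=-c_1$. The tangent dynamics of the field converges in operator norm to that of $n$ point defects, uniformly in time. Without forcing, the dimension over short windows lies between $2n-7$ and $2n+1$ for every arrangement of sufficiently many defects. Arbitrarily weak stirring sustains chaos with one to two degrees of freedom per defect, and the attainable values are dense in that interval.

## I. Introduction

In oscillating chemical reactions, convecting fluids and excitable tissue, a disordered field is often organized around a comparatively small number of topological defects [1]. One would like to know how much of the dynamical complexity those defects account for. Egolf [2] made the question quantitative by comparing a finite-time Lyapunov dimension $D$ with the number of defects $n$. He proposed

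$$D=D_b+D_d\,n. \tag{1}$$

His test case was the complex Ginzburg–Landau equation

$$\partial_tu=u+(1+ic_1)\Delta u-(1-ic_3)|u|^2u \tag{2}$$

on a periodic square of side $L$. Fits to simulations gave $D_d$ between one and two, with a rough extrapolation to $D_d\approx2$ at zero density. The origin of these values was left open.

The evidence for Eq. (1) has remained numerical. Aranson and Kramer [3] questioned it because the dependence on system size and window length had not been settled. In an excitable medium, Strain and Greenside [4] found ratios $D/n$ from three to seven.

Analytical work has concentrated on the positions of defects. Their law of motion was derived by Neu [5], proved for the heat flow in [6], and proved for mixed and convected flows in [7]. Refined solutions are constructed in [8] for the conservative equation. Convergence of positions does not determine Lyapunov exponents, which concern perturbations much smaller than the error in the positions. The closest results on perturbations treat equilibria [9] or structures with exponentially decaying interactions [10,11]. The defects of Eq. (2) are instead coupled through a long-ranged phase field.

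Here we determine the Lyapunov spectrum for $c_3=-c_1$ and $L\to\infty$. Each defect contributes two slow exponents, the global phase contributes one, and all others tend to $-\infty$ on the time scale of defect motion. To our knowledge this is the first derivation of Eq. (1) from the field equation. It does not reach the Benjamin–Feir unstable parameters simulated in [2].

## II. Measures of Dynamical Behavior

Fix any real $c$ and take $(c_1,c_3)=(c,-c)$. Put

$$\varepsilon=1/L,\qquad \Lambda=\ln L,\qquad m=1/\Lambda,\qquad A=m(1-ic).$$

Remove the uniform oscillation $e^{-ict}$, measure lengths in units of $L$, and measure times in units of $L^2\Lambda/(1+c^2)$. On the unit torus, Eq. (2) becomes the case $Z=0$ of

$$A(\partial_t+Z\cdot\nabla)u=f,\qquad f:=\Delta u+\varepsilon^{-2}(1-|u|^2)u. \tag{3}$$

The optional stirring field $Z(x,t)$ is smooth, with all derivatives bounded. In the original units its speed is $O(1/(L\ln L))$.

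We write $(z,z')=\operatorname{Re}\bar zz'$ and $x^\perp=(-x_2,x_1)$. The real $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm.

**Configurations.** Fix charges $d_1,\dots,d_n=\pm1$ with sum zero. A configuration is a harmonic phase $\theta_a$, modulo constants, such that $e^{i\theta_a}$ is periodic and $h_j=\theta_a-d_j\arg(x-a_j)$ is harmonic near $a_j$. The distinct points $a=(a_j)$ are local coordinates on the set of configurations. The point-defect velocity is

$$F_j(a)=-2d_j\,(\nabla h_j(a_j))^\perp .$$

We work in a compact set $\mathcal K$ of configurations, in which all separations exceed some $4\varrho>0$.

Let $V=\rho(|x|)e^{i\arg x}$ be the standard planar vortex. Let $u_a$ have phase $\theta_a$ and the following modulus: $\rho(|x-a_j|/\varepsilon)$ within $\varrho/2$ of $a_j$, one beyond distance $\varrho$ from all defects, and a fixed cutoff interpolation in between.

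For real $\varphi$ and complex $r$, set

$$[\varphi,r]^2=\|\nabla\varphi\|^2+\varepsilon^2\|\Delta\varphi\|^2+\|\nabla r\|^2+\varepsilon^{-2}\|r\|^2 .$$

We call $u$ *$\delta$-close* to $a$ if $u=e^{i\Theta}(u_a+R)$ with $[\Theta,R]\le\delta$. Equation (11) below then fixes the centers $a(u)$.

**Tangent vectors.** For $\alpha=(j,k)$, let $X_\alpha$ be the translate to $a_j$ of a fixed smooth divergence-free field. This field equals the unit vector $e_k$ within distance $\varrho$ and vanishes beyond $2\varrho$. We call the regions $\varrho\le|x-a_j|\le2\varrho$ the *rings*.

If $\delta$ is small, every perturbation $v$ can be written uniquely as

$$v=-B\cdot\nabla u+iu\varphi+r,\qquad B=\sum_\alpha b_\alpha X_\alpha, \tag{4}$$

subject to

$$\langle(u,r),X_\alpha\cdot\nabla|u|^2\rangle=0,\qquad \varepsilon^2\Delta\varphi+(iu,r)=0. \tag{5}$$

The first condition determines $b\in\mathbb R^{2n}$, because its Gram matrix is close to a fixed positive multiple of the identity. The second determines $\varphi$. Indeed, $|u|$ is small only in cores of size $\varepsilon$, so $|u|^2-\varepsilon^2\Delta$ is uniformly positive.

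The perturbation $iu$ solves the linearized equation exactly. We factor it out and assign it the exponent zero. On the quotient we use the norm

$$\|v\|_*^2=\pi\Lambda|b|^2+[\varphi,r]^2. \tag{6}$$

To leading order this is the $L^2$ norm on defect displacements, together with an energy norm on the rest. Infinite-time exponents do not depend on this choice.

Let $M(t+T,t)$ be the tangent propagator on the quotient. The finite-time exponents are zero and the numbers $T^{-1}\ln s_i(M)$, where $s_i$ are the singular values. As in [2], we order them decreasingly and define

$$D^{(T)}(t)=k+\frac{\lambda_1+\dots+\lambda_k}{|\lambda_{k+1}|},$$

with $k$ the largest index for which the numerator is nonnegative.

**Theorem.** *Given $c$, $\mathcal K$ and $Z$, there is $\delta_0>0$ such that the following holds as $L\to\infty$. Let $u(0)$ be $\delta_0$-close to a configuration in $\mathcal K$. The centers move by $o(1)$ up to time $2\Lambda^{-1/2}$. Afterwards, for as long as $a(t)\in\mathcal K$, the field has exactly $n$ zeros, and:*

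*(i) $\dot a_j=Z(a_j,t)+F_j(a)+o(1)$.*

*(ii) Let $\Phi$ be the propagator of $\dot b=(Z+F)'(a(t))\,b$. For each fixed $T>0$, in the operator norm induced by (6),*

$$\|M(t+T,t)-\Phi(t+T,t)\oplus0\|\to0 .$$

*The errors are uniform in $t$ and in the initial data.*

Part (i) is the familiar type of motion law [5–7]. Part (ii) is the main result. Both are proved in Sec. IV.

## III. The dimension per defect

Let $\ell_1\ge\dots\ge\ell_{2n}$ be the finite-time exponents of $\Phi$. By the Theorem, the spectrum of the field consists of zero, the numbers $\ell_i+o(1)$, and exponents that tend to $-\infty$. Whenever $\ell_1$ is bounded below by a positive constant,

$$D^{(T)}=1+D_{\rm KY}(\ell_1,\dots,\ell_{2n})+o(1). \tag{7}$$

Here $D_{\rm KY}$ is the same dimension formula, with value $2n$ if $\sum\ell_i\ge0$.

To evaluate (7), let $\Gamma$ be the periodic Green function, with $\Delta\Gamma=2\pi(\delta_{x=0}-1)$. Away from the origin, $\nabla^2\Gamma=S-\pi I$. The matrix $S(x)$ is symmetric and traceless, with eigenvalues $\pm|S|$, where $|S|=|x|^{-2}+O(1)$.

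Displacing $a_k$ by $b$ changes $\theta_a$ at first order by $-d_k\,b\cdot(\nabla\Gamma)^\perp(x-a_k)$, up to a constant. This is the only periodic harmonic function with the required dipole singularity. Consequently,

$$\frac{\partial F_j}{\partial a_k}=-2d_jd_k(S_{jk}+\pi I)\quad(k\ne j),\qquad \frac{\partial F_j}{\partial a_j}=2\sum_{k\ne j}d_jd_kS_{jk}-2\pi I, \tag{8}$$

where $S_{jk}=S(a_j-a_k)$. The second formula follows from the first by translation invariance and $\sum d_k=0$. Liouville's formula now gives the sum rule

$$\sum_{i=1}^{2n}\ell_i=-4\pi n+\frac1T\int_t^{t+T}\sum_j\operatorname{div}Z(a_j,t')\,dt'. \tag{9}$$

Thus the interaction contracts area at the fixed rate $4\pi$ per defect, while close neighbors strain each other at rates of order $n$. This disparity produces the slope two.

**Corollary 1.** *There is an absolute constant $n_0$ with the following property. Let $Z=0$ and $n\ge n_0$. There is $T_0(\mathcal K)>0$ such that, for each $T\le T_0$ and all large $L$,*

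$$2n-7<D^{(T)}(t)<2n+1$$

*on every window covered by the Theorem.*

*Proof.* The upper bound follows from (9). As $T\to0$, the $\ell_i$ converge uniformly on $\mathcal K$ to the eigenvalues of the symmetric matrix $F'$.

Consider a pair $j,k$. Let $e_+$ and $e_-$ be orthonormal eigenvectors of $\partial F_j/\partial a_k$ for its larger and smaller eigenvalue. By (8), the trace of $F'$ on the plane spanned by $(e_+,-e_+)$ and $(e_-,e_-)$ is $-4\pi-4|S_{jk}|$.

By the density bound for disc packings [12], any $n'$ points on the torus contain a pair with squared distance at most $2/(\sqrt3\,n')$. Choose four disjoint pairs successively in this way. The trace of $F'$ on the resulting eight-dimensional space is at most $-8\sqrt3\,n+C$, with $C$ absolute.

By Ky Fan's principle, this also bounds the sum of the eight smallest eigenvalues. Since $8\sqrt3>4\pi$, the largest $2n-8$ eigenvalues have a strictly positive sum when $n$ is large. Including the zero exponent gives the lower bound. ∎

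Equation (1) therefore holds with $D_d=2$ and a background bounded independently of the number and arrangement of the defects. The windows are short compared with the time of defect motion, but have length of order $L^2\ln L$ in the units of Eq. (2).

For $Z=0$, Eq. (3) dissipates an energy, so sustained chaos requires driving. Weak stirring is enough.

**Corollary 2.** *Let $n$ be even and $\eta>0$. In each of the following cases there is a time-periodic $Z$ for which the statement holds for all large $L$. Dimensions refer to windows of sufficiently many periods.*

*(a) For an open set of initial data, the $n$ defects persist forever, at least $n$ exponents are positive, and*

$$1+(1+s_0)n\le D\le2n+1+\eta,$$

*with an absolute constant $s_0>0$.*

*(b) Given any $D_*\in(1,2)$, there are solutions realizing all itineraries of $n$ independent two-symbol horseshoes, and they satisfy $|D-1-D_*n|<\eta$.*

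*Proof.* Let $\Psi$ be a diffeomorphism of a disc that equals the identity near the boundary. It is the period map of a smooth 1-periodic field [13]. Place scaled copies of this field in $n$ disjoint discs to obtain $Z_0$, put one defect in each disc, and take $Z=\gamma Z_0(x,\gamma t)$.

Over one period, $F$ perturbs the flow by $O(1/\gamma)$ in $C^1$. By the Theorem, the one-period evolution is

$$a_j\mapsto\Psi(a_j),\qquad M=\Big(\bigoplus_j\Psi'(a_j)\Big)\oplus0,$$

up to errors that become arbitrarily small if we take first $\gamma$ and then $L$ large. Trapping regions and strictly invariant cone fields survive such errors.

(a) Choose $\Psi$ with a Plykin attractor [14], and start the defects in a trapping neighborhood that carries an expanding cone field. The cone around the $n$ unstable directions gives $n$ exponents at least $\gamma\lambda$. The cone around $\mathbb R^{2n}$ gives $2n$ nonsymmetry exponents at least $-\gamma\lambda'$. The constants $\lambda,\lambda'>0$ depend only on $\Psi$, so we may take $s_0=\min(1,\lambda/\lambda')$.

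For the upper bound, assume $\eta<1$. The product $s_1\cdots s_{2n}s_{2n+1}^{\eta}$ is submultiplicative. Over one period it is less than one for large $L$, because $s_{2n+1}\to0$.

(b) Choose a horseshoe whose two branches have derivative $\pm\operatorname{diag}(e^\lambda,e^{-\lambda'})$, with $\lambda>\ln2$ and $\lambda/\lambda'=D_*-1$. Prescribe an itinerary. Start from $u(0)=u_a$, and vary the $n$ unstable coordinates of $a$.

At each period, the new unstable coordinates depend continuously on these parameters. They differ little from an affine expansion that maps the current box strictly across the next. By induction, the map from the parameters to the unstable coordinates has Brouwer degree $\pm1$ at every step. The nested compact sets of admissible parameters are therefore nonempty, and a common point realizes the itinerary.

The invariant cones give $n$ exponents near $\gamma\lambda$ and $n$ near $-\gamma\lambda'$, with arbitrarily small relative errors. Hence $D$ is arbitrarily close to $1+n+n\lambda/\lambda'$. ∎

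## IV. The phase contribution

We now prove the Theorem by showing that the phase field follows the defects passively. The reason is that it relaxes faster than they move, by a factor $\Lambda$.

Throughout, $\lesssim$, $C$ and $c_0>0$ denote bounds and constants independent of $L$ and $t$. We use

$$E(u)=\int e(u),\qquad e(u)=\tfrac12|\nabla u|^2+\tfrac14\varepsilon^{-2}(1-|u|^2)^2,$$

$$Hv=-\Delta v-\varepsilon^{-2}(1-|u|^2)v+2\varepsilon^{-2}(u,v)u .$$

Tangent solutions obey $A(\partial_t+Z\cdot\nabla)v+Hv=0$. The function $u_t$ obeys the same equation with source $-AZ_t\cdot\nabla u$.

For a $\delta$-close field with $\delta\le1$, direct calculation gives

$$\|\nabla u\|\lesssim\sqrt\Lambda,\qquad \|\nabla u\|_{4/3}+\|\nabla u\|_{L^2(\text{rings})}\lesssim1,\qquad \|1-|u|^2\|\lesssim\varepsilon .$$

For a Lipschitz field $W$ and $\alpha=(j,k)$, it also gives

$$\langle A\,W\cdot\nabla u,X_\alpha\cdot\nabla u\rangle=\pi W_k(a_j)+O(m+\Lambda^{-1/2}\delta)\|W\|_{\rm Lip}. \tag{10}$$

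The part proportional to $c$ is $O(m)$, because $(i\partial_1u,\partial_2u)=\frac12\operatorname{curl}(iu,\nabla u)$.

While $\delta\le1$, parabolic regularity on the scale $\varepsilon$ gives $\varepsilon^k|\nabla^ku|\lesssim1$ for $t\ge m\varepsilon^2$. Finally, Ladyzhenskaya's inequality gives

$$\varepsilon^{-1/2}\|r\|_4+\varepsilon^{1/2}\|\nabla\varphi\|_4\lesssim[\varphi,r].$$

### A. Stiffness of the field

Define

$$Q(\varphi,r)=\|iu\nabla\varphi+\nabla r\|^2-2\!\int\!\nabla\varphi\cdot(i\nabla u,r)-\varepsilon^{-2}\!\int\!(1-|u|^2)|r|^2+2\varepsilon^{-2}\|(u,r)\|^2 .$$

When $f=0$, this is the second variation of $E$ in the direction $iu\varphi+r$. Related phase-adapted forms appear in [15].

We use the following theorem of del Pino, Felmer and Kowalczyk [16]. Consider planar $w$ with $\int\big(|\nabla w|^2+(1-|V|^2)|w|^2+(V,w)^2\big)<\infty$. On this space the second variation at $V$ is nonnegative, and it vanishes only on the span of $\partial_1V$ and $\partial_2V$.

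**Lemma 1.** *There is $\delta_1>0$ such that, for large $L$, if $u$ is $\delta_1$-close and $|u|+\varepsilon|\nabla u|\lesssim1$, then every pair satisfies*

$$c_0[\varphi,r]^2\le Q(\varphi,r)+\varepsilon^{-2}\|\varepsilon^2\Delta\varphi+(iu,r)\|^2+\varepsilon^{-2}\sum_\alpha\langle(u,r),X_\alpha\cdot\nabla|u|^2\rangle^2 .$$

*Proof.* Rescale lengths by $\varepsilon$.

First take $u=V$ on the plane, with $\nabla\varphi,r\in H^1$. By rotation and reflection symmetry, the component of $w=iV\varphi+r$ of the form $iVh(|x|)$, with $h$ real, is $Q$-orthogonal to the rest. It contributes $\int|V|^2|\nabla h|^2$. The remaining phase has zero mean on circles, so it satisfies $\int\varphi^2/|x|^2\le\int|\nabla\varphi|^2$. The remaining component therefore lies in the space of [16].

Hence $Q\ge0$, with equality only for $w=-b\cdot\nabla V+i\vartheta V$ with constant $b$ and $\vartheta$. If the two penalty terms also vanish, the last one forces $b=0$. The other then gives $(|V|^2-\Delta)(\varphi-\vartheta)=0$ with $\varphi-\vartheta\in H^1$. So $\nabla\varphi=0$ and $r=0$. The conjugate vortex is treated identically.

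For general $u$, let $\mathcal P$ denote the right side of the asserted inequality. Put $p=(iu,r)$ and $q=iu\nabla\varphi+\nabla r$. We have

$$\nabla(\varphi+p)=(iu,q)+(1-|u|^2)\nabla\varphi+(i\nabla u,r),$$

$$\|\nabla(\varphi+p)\|^2=\|\nabla\varphi\|^2+\|\nabla p\|^2+2\|p\|^2-2\langle\Delta\varphi+p,p\rangle .$$

Together with $|u|^2|r|^2=p^2+(u,r)^2$, these identities give

$$c_0[\varphi,r]^2\le\mathcal P+C\int\big(|1-|u|^2|+|\nabla u|\big)\big(|\nabla\varphi|^2+|r|^2\big).$$

Suppose the lemma fails. There is then a sequence with $\varepsilon,\delta\to0$, $[\varphi,r]=1$ and $\limsup\mathcal P\le0$. Extract weak limits around each core, where $u$ converges to a vortex up to a constant phase.

The weights $1-|u|^2$ and $\nabla u$ consist of a part decaying away from the cores and a part that is $O(\delta)$ in $L^2$. By Rellich's theorem, all integrals containing these weights converge. The other terms of $\mathcal P$ are squares, hence lower semicontinuous. The planar case now forces every limit to vanish. The weighted integral above therefore tends to zero, contradicting $[\varphi,r]=1$. ∎

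We fix the representation $u=e^{i\Theta}(u_a+R)$ by requiring

$$\langle|u|^2-|u_a|^2,X_\alpha\cdot\nabla|u_a|^2\rangle=0,\qquad \varepsilon^2\Delta\Theta+(iu_a,R)=0. \tag{11}$$

For small $\delta$, this costs only a constant factor in $\delta$. The first condition has a uniformly invertible Jacobian in $a$ and moves $a$ by $O(\varepsilon\delta)$. This move can be absorbed in $(\Theta,R)$, since $u_{a'}=e^{ih}(u_a+R_0)$ with $[h,R_0]\lesssim|a'-a|/\varepsilon$. Here $h$ is $\theta_{a'}-\theta_a$, cut off in the cores.

For a correction $h$ to $\Theta$, the second condition reads

$$(|u_a|^2-\varepsilon^2\Delta)h=\varepsilon^2\Delta\Theta+(iu_a,R)+O(|h||R|+h^2),$$

which is solved by contraction. The representation is locally unique and depends smoothly on $u\in H^1$. From now on $\delta=[\Theta,R]$ refers to it, and $\delta_1$ is decreased as needed.

**Lemma 2.** *If $\delta\le\delta_1$, then*

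$$c_0\delta^2-o(1)\le E(u)-E(u_a)\le C\delta^2+o(1),\qquad \delta\lesssim\|f\|+\varepsilon\sqrt\Lambda .$$

*Proof.* The function $p(s)=E(e^{is\Theta}(u_a+sR))$ is a quartic polynomial. We have $\|f(u_a)\|\lesssim\sqrt\Lambda$. Near $a_j$ we also have $(iu_a,f(u_a))=\operatorname{div}((|u_a|^2-1)\nabla h_j)$, and this quantity vanishes elsewhere. So the linear coefficient is $O(\varepsilon\sqrt\Lambda\,\delta)$.

The quadratic coefficient is $\frac12Q(\Theta,R)$, evaluated at $u_a$. By (11), the penalties in Lemma 1 are $O(\delta^4)$, so this coefficient is comparable to $\delta^2$. The $L^4$ bounds show that the higher coefficients are $O(\delta^3)$.

Evaluating $p(1)-p(0)$ proves the first claim. For the second, use $p'(1)=-\langle f,iu\Theta+e^{i\Theta}R\rangle$. This is $O(\|f\|\delta)$, since $\langle f,iu\rangle=0$ allows us to subtract the mean of $\Theta$. ∎

### B. An energy inequality for tangent vectors

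Assume $\delta\le\delta_1$ and $t\ge m\varepsilon^2$. Apply the decomposition (4) to $u_t$:

$$u_t=-Y\cdot\nabla u+iu\omega+\zeta,\qquad \sigma=1+[\omega,\zeta].$$

We identify the field $Y$ with its vector of coefficients.

Put $\Xi_B=\nabla B+\nabla B^{\mathsf T}$, which is supported in the rings, and $K_B=\operatorname{div}(\Xi_B\nabla u)$. Differentiating the definition of $f$ gives

$$H(B\cdot\nabla u)=-B\cdot\nabla f-K_B,\qquad H(iu\varphi)=-iu\Delta\varphi-2i\nabla u\cdot\nabla\varphi-if\varphi. \tag{12}$$

Integration by parts gives the force balance

$$\langle f,iu\rangle=0,\qquad \langle f,X_\alpha\cdot\nabla u\rangle=-\mathcal S_\alpha(u),\qquad \mathcal S_\alpha(u):=\tfrac12\!\int\Xi_{X_\alpha}\nabla u\cdot\nabla u=O(1). \tag{13}$$

Substitute $f=A((Z-Y)\cdot\nabla u+iu\omega+\zeta)$ into (13). The first identity gives $|\int\omega|\lesssim\sigma+|Y|$. The second, together with (10), gives $|Y|\lesssim1+m(\sigma+|\int\omega|)$. Therefore

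$$|Y|\lesssim1+m\sigma,\qquad \|\omega\|_4\lesssim\sigma,\qquad \|f\|\lesssim\kappa:=\Lambda^{-1/2}+m\sigma. \tag{14}$$

Differentiating the first condition in (11), and using $\partial_t|u|^2=-Y\cdot\nabla|u|^2+2(u,\zeta)$, gives

$$\dot a=Y+O(\delta|Y|+\varepsilon\sigma). \tag{15}$$

Now let $v$ be a tangent solution, and set $\mu=|b|+[\varphi,r]$. We also allow $v=u_t$, in which case we set $\mu=\sigma$. Define

$$\mathcal D=\partial_t+Y\cdot\nabla,\qquad \varphi'=\mathcal D\varphi,\qquad r'=\mathcal Dr-i\omega r,\qquad \dot B=\sum_\alpha\dot b_\alpha X_\alpha,$$

$$y=-\dot B\cdot\nabla u+iu\varphi'+r',\qquad g=-iu\Delta\varphi-2i\nabla u\cdot\nabla\varphi+Hr+K_B,$$

$$N=Q(\varphi,r)+2\langle iu\varphi+r,K_B\rangle-\langle K_B,B\cdot\nabla u\rangle .$$

The middle term of $N$ equals $-2\int\Xi_B\nabla u\cdot(iu\nabla\varphi+\nabla r)$. After integration by parts, the last term is an integral over the rings of a quadratic expression in $\nabla u$ with smooth coefficients. Lemma 1 thus gives

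$$c_0[\varphi,r]^2-C|b|^2\le N\le C\mu^2. \tag{16}$$

**Lemma 3.** *We have*

$$\dot N\le-c_0\big(m\|y\|^2+\Lambda\|g\|^2\big)+C(\sigma+m\sigma^2)\mu^2. \tag{17}$$

*If $\|f\|\le1$, then also $[\varphi,r]\lesssim\|g\|+|b|$.*

*Proof.* **Step 1: the equation.** By (3) and (12), the tangent equation is $Ay+g=\mathcal E$, where

$$\mathcal E=A\big[iu(Y-Z)\cdot\nabla\varphi+(Y-Z)\cdot\nabla r-i\omega r+(\tilde B-B\cdot\nabla Z)\cdot\nabla u\big]. \tag{18}$$

The field $\tilde B=\sum b_\alpha(\partial_t+Z\cdot\nabla)X_\alpha$ is supported in the rings and is $O(\sigma|b|)$. For $v=u_t$, we add the source $-AZ_t\cdot\nabla u$. In both cases $\|\mathcal E\|\lesssim\kappa\mu$.

**Step 2: the constraints.** We have $\mathcal Du=i\omega u+\zeta$, and hence

$$\mathcal D(u,r)=(\zeta,r)+(u,y)+\tfrac12\dot B\cdot\nabla|u|^2,\qquad \|\mathcal D(X_\alpha\cdot\nabla|u|^2)\|\lesssim\sigma .$$

The first condition in (5) then gives $|\dot b|\lesssim\|y\|+\varepsilon\sigma\mu$. Applying $\mathcal D$ to the second gives

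$$(|u|^2-\varepsilon^2\Delta)\varphi'=(iu,y+\dot B\cdot\nabla u)+O_{L^2}(\varepsilon\sigma\mu).$$

Inverting this equation bounds $\|\varphi'\|$, and integrating it bounds the mean of $\varphi'$. Altogether,

$$|\dot b|+\Big|\int\varphi'\Big|+\Lambda^{-1/2}\|\varphi'\|\lesssim\|y\|+\varepsilon\sigma\mu. \tag{19}$$

**Step 3: near symmetry.** Let $\mathcal N$ be the symmetric bilinear form of $N$ on triples $(b,\varphi,r)$. For any triple, not necessarily satisfying (5), let $v_1=-B_1\cdot\nabla u+iu\varphi_1+r_1$. Integration by parts and (12) give

$$\begin{aligned}\langle g,v_1\rangle={}&\mathcal N\big((b,\varphi,r),(b_1,\varphi_1,r_1)\big)-\langle r,if\varphi_1\rangle\\&-\langle f,B_1\cdot(iu\nabla\varphi+\nabla r)\rangle-\tfrac12\langle f,(B\cdot\nabla B_1-B_1\cdot\nabla B)\cdot\nabla u\rangle.\end{aligned} \tag{20}$$

The last two terms are $O(\|f\||b_1|\mu)$.

Take $v_1=iu(\varphi-\int\varphi)+r$. The term $\langle r,if\varphi_1\rangle$ is then $O(\varepsilon^{1/2}\|f\|[\varphi,r]^2)$. Lemma 1 gives the last assertion of Lemma 3.

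**Step 4: differentiation.** Since $\operatorname{div}Y=0$, we may compute $\dot N$ by applying $\mathcal D$ to the integrands. These are invariant under a common rotation of $u$ and $r$. All terms containing an undifferentiated $\omega$ therefore cancel.

Apart from $2\mathcal N((b,\varphi,r),(\dot b,\varphi',r'))$, each remaining term either contains a factor $\nabla Y$ or a time derivative of the cutoffs, or is bounded by one of

$$\mu\|\zeta\|_4\|\nabla\varphi\|_4,\qquad \mu\|r\|_4\|\nabla\omega\|_4,\qquad (\|\nabla\omega\|+\|\nabla\zeta\|)(\|\nabla\varphi\|_4\|r\|_4+\mu^2),\qquad \varepsilon^{-2}\|\zeta\|\|r\|_4^2 .$$

All are $O(\sigma\mu^2)$.

Now use (20) with $v_1=y$. By (14), $\|rf\|\lesssim m(1+m\sigma)\mu$. By (19), the error terms in (20) are then $O(\kappa\mu(\|y\|+\varepsilon\sigma\mu))$. Since $\langle g,y\rangle=-m\|y\|^2+\langle\mathcal E,y\rangle$, we obtain

$$\dot N\le-2m\|y\|^2+C\kappa\mu\|y\|+C(\sigma+m\sigma^2)\mu^2 .$$

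Young's inequality, $\Lambda\kappa^2\lesssim1+m\sigma^2$ and $\|g\|\lesssim m\|y\|+\kappa\mu$ yield (17). ∎

### C. Relaxation and the law of motion

**Lemma 4.** *Put $\tau=\Lambda^{-1/2}$. Under the hypotheses of the Theorem, the centers move by $o(1)$ for $t\le2\tau$. Afterwards, while $a(t)\in\mathcal K$, we have $\sigma\lesssim1$ and $\|f\|+\delta\lesssim\tau$.*

*Proof.* **Step 1: the initial interval.** While $\delta\le\delta_1$,

$$\dot E=-\langle f,u_t\rangle\le-c_0\Lambda\|f\|^2+C .$$

Also, $E(u_a)-\pi n\Lambda$ converges uniformly on compact sets to a continuous function of $a$, the renormalized energy [17]. Put $f_*=\|f\|+\tau$, so that $\|u_t\|\lesssim\Lambda f_*$. Lemma 2 gives $\int f_*^2\,dt\lesssim m$ on the part of $[0,2\tau]$ considered.

For smooth $\vartheta(x)$, we have $m\int\vartheta e(u)=\pi\sum\vartheta(a_j)+o(1)$ and

$$\frac d{dt}\int\vartheta e(u)=-\langle\vartheta f,u_t\rangle-\int\nabla\vartheta\cdot(u_t,\nabla u).$$

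So $m\int\vartheta e(u)$ changes by $O(m+\sqrt t)$, and $a$ changes by $o(1)$. Lemma 2 now gives $\delta^2\le C\delta_0^2+o(1)$. For small $\delta_0$, continuity extends these estimates to all of $[0,2\tau]$.

**Step 2: differential inequalities.** Apply Lemma 3 to $v=u_t$, assuming $\|f\|\le\eta$ for a small fixed $\eta$. By (14) and (16), $N$ is comparable to $\sigma^2$ once it exceeds a constant $N_0$.

For such $N$, Lemma 3 gives $\sigma\lesssim\|g\|$. Equation (20) with $v_1=u_t$ gives $\sigma^2\lesssim\Lambda f_*\|g\|$. Hence

$$\sigma^3+m\sigma^4\lesssim\Lambda(f_*+f_*^2)\|g\|^2,$$

which is absorbed in (17) when $\eta$ is small. We conclude that

$$\dot N\le-c_0\Lambda\|g\|^2+C,\qquad \dot N\le-c_0\max\Big(\Lambda N,\frac{N^2}{\Lambda f_*^2}\Big)\ \text{ if }N\ge N_0. \tag{21}$$

Furthermore, (12) gives $f_t=-Hu_t=-g-Y\cdot\nabla f+i\omega f$. Thus

$$\Big|\frac d{dt}\|f\|\Big|\le\|g\|. \tag{22}$$

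**Step 3: entering the relaxed state.** The one-sided maximal inequality provides $t_0\in[\tau/2,\tau]$ such that

$$\int_{t_0}^{t_0+s}f_*^2\,dt\lesssim\tau s\qquad\text{for all }0<s\le\tau .$$

In particular, $f_*(t_0)\lesssim\sqrt\tau$.

Suppose $\|f\|\le\eta$ on $[t_0,t_0+s]$. By Cauchy–Schwarz, $\int_{t_0}^{t_0+s/2}f_*^{-2}\,dt\gtrsim s/\tau$. The second inequality in (21) then gives

$$N(t_0+s/2)\lesssim1+\Lambda\tau/s .$$

The first inequality in (21) gives $\int_{t_0+s/2}^{t_0+s}\|g\|\,dt\lesssim\sqrt\tau$. At some time in this last interval, $f_*\lesssim\sqrt\tau$. By (22), $\|f(t_0+s)\|\lesssim\sqrt\tau$, which is much smaller than $\eta$.

The assumption $\|f\|\le\eta$ therefore persists up to $s=\tau$. We obtain $N(t_0+\tau/2)\lesssim\Lambda$. Exponential decay at rate $c_0\Lambda$ then brings $N$ below $N_0$ by time $t_0+\tau\le2\tau$.

**Step 4: persistence.** The bound $N\le N_0$ implies $\sigma\lesssim1$. Equation (14) and Lemma 2 then give $\|f\|+\delta\lesssim\tau$. These strictly improve the assumptions under which (21) preserves $N\le N_0$. The bounds therefore persist. ∎

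Since $\delta\to0$, interpolation with the derivative bounds makes each rescaled core $C^1$-close to a vortex, with $|u|\ge1/2$ outside the cores. Thus there are exactly $n$ zeros.

The stress tensor of a harmonic phase is divergence-free away from the defects. Its flux through a small circle gives

$$\mathcal S_\alpha(e^{i\theta_a})=\pi F_\alpha(a). \tag{23}$$

This identity remains valid when $a$ varies slightly with $X_\alpha$ held fixed.

On the rings, $u$ approaches $e^{i\theta_a}$ in $H^1$, up to a constant phase. Equations (10), (13) and (23) give $Y_j=Z(a_j,t)+F_j(a)+o(1)$. With (15), this proves part (i).

### D. The slow tangent dynamics

Now $\sigma\lesssim1$. Let $v$ be a tangent solution and define

$$P_\alpha=\Big\langle A\Big(iu\big(\varphi-\textstyle\int\varphi\big)+r\Big),X_\alpha\cdot\nabla u\Big\rangle=O(m\mu).$$

Differentiate as in Step 4 of Lemma 3. The undifferentiated $\omega$ terms again cancel, and (19) bounds the derivative of the mean phase. This gives

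$$\dot P_\alpha=\langle A(iu\varphi'+r'),X_\alpha\cdot\nabla u\rangle+O(m\mu+m\|y\|).$$

Pair $Ay+g=\mathcal E$ with $X_\alpha\cdot\nabla u$. The error in (10) is now $O(m)$. Using (18) and (19), we find

$$\pi\dot b_\alpha=\dot P_\alpha+\langle g,X_\alpha\cdot\nabla u\rangle+\pi(Z'(a)b)_\alpha+O(\tau\mu+m\|y\|). \tag{24}$$

By (20),

$$\langle g,X_\alpha\cdot\nabla u\rangle=-\langle K_{X_\alpha},v\rangle+O(\tau\mu)=\mathcal S_\alpha'(u)v+O(\tau\mu). \tag{25}$$

This quantity is $O(\mu)$.

**A priori bounds.** Consider a window $[s,s+T]$, and let $\bar b=\sup|b|$ on it. Lemma 3 gives $\dot N\le-c_0\Lambda N+C\Lambda\bar b^2$. By (16),

$$[\varphi,r](t)\lesssim e^{-c_0\Lambda(t-s)}[\varphi,r](s)+\bar b. \tag{26}$$

On any subinterval $I$, integration of (17) gives

$$\int_I\big(m\|y\|^2+\Lambda\|g\|^2\big)dt\lesssim\sup_I\mu^2. \tag{27}$$

Consequently $\int_Im\|y\|\,dt\lesssim\sqrt{m|I|}\,\sup_I\mu$.

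Integrate (24), treating the first subinterval of length $\tau$ separately from the rest. The result is

$$|b(t)-b(s)|\lesssim\Lambda^{-3/4}[\varphi,r](s)+(T+o(1))\bar b .$$

For $T$ below a fixed small constant, it follows that

$$\bar b\lesssim|b(s)|+\Lambda^{-3/4}[\varphi,r](s). \tag{28}$$

**Identification of the force.** We claim that, along any sequence with $\varepsilon\to0$, $\mu\lesssim1$ and $\|g\|\to0$,

$$\langle g,X_\alpha\cdot\nabla u\rangle-\pi(F'(a)b)_\alpha\to0. \tag{29}$$

Remove constant phases and pass to a subsequence. Then $a$ and $b$ converge, $\varphi\rightharpoonup\varphi_\infty$ and $r\rightharpoonup0$ in $H^1$, and $u\to e^{i\theta_a}$ strongly in $H^1$ on the rings.

Take $v_1=iu\vartheta$ in (20), with $\vartheta$ smooth. The terms containing $r$ vanish in the limit, since $\|r\|\lesssim\varepsilon$. We obtain

$$\Delta\varphi_\infty=\operatorname{div}(\Xi_B\nabla\theta_a)\quad\text{on the whole torus}.$$

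The function $b\cdot\partial_a\theta_a+B\cdot\nabla\theta_a$ is smooth, because its singular parts cancel, and it solves the same equation. It therefore equals $\varphi_\infty$ up to a constant.

Thus the limit of $v$ on the rings is $b\cdot\partial_ae^{i\theta_a}$, up to a constant phase perturbation. The expression $\mathcal S_\alpha'(u)v$ is the sum of $\int\Xi_{X_\alpha}\nabla u\cdot(iu\nabla\varphi+\nabla r)$ and an integral quadratic in $\nabla u$ with smooth coefficients. Both pass to the limit. The limit is the derivative of (23) in the direction $b$, which proves (29).

**Conclusion of the proof.** Split the initial perturbation according to (6).

Suppose first that $|b(s)|=1$ and $[\varphi,r](s)=0$. Equations (26) and (28) give $\mu\lesssim1$, and (27) gives $\int\|g\|^2dt\to0$. By (29) and bounded convergence in measure, the integrated form of (24) becomes

$$b(t)=b(s)+\int_s^t(Z+F)'(a(t'))\,b(t')\,dt'+o(1).$$

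Gronwall's inequality gives $b(s+T)=\Phi b(s)+o(1)$. The remaining component is $O(1)$, whereas $\|v(s)\|_*=\sqrt{\pi\Lambda}$.

Suppose instead that $b(s)=0$ and $[\varphi,r](s)=1$. Equations (26) and (28) give

$$\|v(s+T)\|_*\lesssim\Lambda^{-1/4}+e^{-c_0\Lambda T}\to0 .$$

These two cases prove part (ii) for small $T$. Composition gives every fixed $T$. The constants do not depend on $s$ or on the solution, and (29) holds along arbitrary sequences, so the convergence is uniform. ∎

## V. Conclusions

For dilute defects on the line $c_3=-c_1$, the Lyapunov spectrum of the field reduces to that of point defects together with one neutral phase mode. The value $D_d=2$ has two causes. Each defect supplies two slow directions, and harmonic interactions contract these directions only weakly compared with the strain between neighbors. It does not require random or fractal defect paths. Compressible stirring sustains chaos and can bring $D_d$ arbitrarily close to any value between one and two.

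The proof keeps $n$ fixed as $L\to\infty$, excludes creation and annihilation events, and measures finite-time growth in the norm (6). It also uses the stability of the phase field. At the parameters of [2] the phase is itself unstable, and deriving the extensive background $D_b$ observed there remains open.
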